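# Weighing All Timed Regular Languages, at Every Precision

Claude

*Autonomous unpublished manuscript*

**Abstract.** The bandwidth of a timed language is the number of bits per time unit carried by its words when they are observed with a precision $\varepsilon$. For timed automata, only its leading term as $\varepsilon\to0$ was known to be computable, and only without silent transitions and, in one case, without nondeterminism. We show that for every timed automaton and every rational $\varepsilon$, the entropic bandwidth itself is a computable real number. It can be approximated in polynomial space, whereas comparing it exactly with a rational is undecidable. We also extend the classification into meager, normal and obese languages to all timed automata, compute the leading coefficient in each class, and determine the complexity of doing so.

**Keywords:** timed automata · information theory · bandwidth · silent transitions · computability

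## 1 Introduction

The growth rate of a regular language [12] measures the information in its words, and is a basic quantity of symbolic dynamics and constrained coding [18]. Its counterpart for timed languages is the *bandwidth*, introduced in [16]. It comes in two versions. The *entropic* bandwidth is the number of bits per time unit needed to record a behaviour up to an error $\varepsilon$. The *capacitive* one is the number of bits per time unit that can be sent to an observer of precision $\varepsilon$.

Asarin, Degorre, Dima and Jacobo Inclán set the goal of computing this quantity for a given timed automaton and precision [5], and studied it in the limit $\varepsilon\to0$. They proved in [3] that an automaton without silent transitions belongs to one of three classes:

- **meager**, with bandwidth $O(1)$;
- **normal**, with bandwidth $\Theta(\log(1/\varepsilon))$;
- **obese**, with bandwidth $\Theta(1/\varepsilon)$.

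They then computed the leading coefficient for deterministic meager automata [4], for obese automata [5] and for normal automata [6]. The last article lists three open questions: silent transitions, nondeterministic meager automata, and the complexity of computing the coefficient. Moreover, to our knowledge, no algorithm was available for the bandwidth at a prescribed $\varepsilon$.

In this paper, we allow both nondeterminism and silent transitions, and prove the following.

- The entropic bandwidth at any rational precision can be computed to any accuracy (Thm. 1). Rates arbitrarily close to it are achieved by computable block codes.
- Exact comparison of that bandwidth with a rational is undecidable (Thm. 2).
- The three classes remain exhaustive, and the leading coefficient is always computable (Thm. 3). We give matching complexity bounds for its exact and approximate computation (Thm. 4). This answers the three questions of [6].

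For the capacitive bandwidth at a fixed precision we only obtain computable upper and lower bounds. Computing it to any accuracy would also compute the Shannon capacity of graphs, for which no algorithm is known.

All the algorithms work on one normal form, in which a clock is a register holding the fractional part of its last reset date (compare [14]). For Thm. 1, we show that optimal $\varepsilon$-nets can be placed on a finite grid, although the words themselves cannot. We then use fractional covers, as McEliece and Posner did for product spaces [20]. For Thm. 3, we combine digitization [15] with monotone maps of the fractional parts. These maps replace the orbit graphs [22] and factorization forests of the earlier proofs, and our argument does not depend on the results of [3–6]. It does borrow several of their ideas, as indicated below.

Sect. 2 collects standard notions and Sect. 3 states the problem. Sect. 4 treats a given precision and Sect. 5 the limit $\varepsilon\to0$. We conclude in Sect. 6. The construction of the normal form and the complexity proofs are in the appendix.

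## 2 Background

### 2.1 Timed words, languages and automata

A *timed word* over a finite alphabet $\Sigma$ is a sequence of *events* $w=(a_1,t_1)\dots(a_n,t_n)$ with $a_i\in\Sigma$ and $0\le t_1\le\dots\le t_n$. Its duration is $t_n$, or $0$ if it is empty. For a timed language $L$, let $L_T$ be the set of its words of duration at most $T$.

**Definition 1 ([1]).** A *timed automaton* (TA) has finite sets of locations, clocks and edges. Some locations are initial and some are final. An edge has an origin, a target, a guard and a set of clocks to reset. It either has a label in $\Sigma$ or is *silent*. A guard is a conjunction of constraints $x\sim b$ and $x-y\sim b$, where ${\sim}\in\{<,\le,\ge,>\}$ and $b$ is an integer written in binary.

Runs start at date $0$ with all clocks at $0$. The language $L(\mathcal A)$ consists of the labels and dates of the non-silent transitions along finite runs from an initial to a final location. Silent transitions strictly increase the expressive power [7]. Throughout, $L=L(\mathcal A)$ is assumed non-empty.

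The model of [6] also has starting, final and initial clock constraints. The first two can be moved into guards. Initial clock values can be taken bounded and set by a silent prelude of fixed integer duration. This translates the language in time and does not affect its bandwidth.

### 2.2 $\varepsilon$-capacity and $\varepsilon$-entropy

Let $Z$ be a subset of a pseudo-metric space. A subset of $Z$ is *$\varepsilon$-separated* if its distinct elements are at distance $>\varepsilon$. An *$\varepsilon$-net* for $Z$ is a set of points of the whole space, called *centres*, whose closed $\varepsilon$-balls cover $Z$. The *$\varepsilon$-capacity* $\mathcal C_\varepsilon(Z)$ is the logarithm of the largest size of a separated set. The *$\varepsilon$-entropy* $\mathcal H_\varepsilon(Z)$ is the logarithm of the least size of a net. Logarithms are in base 2. By [17],

$$\mathcal C_{2\varepsilon}(Z)\le\mathcal H_\varepsilon(Z)\le\mathcal C_\varepsilon(Z).\tag{1}$$

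### 2.3 Cycle means, growth rates and covers

Consider a finite graph that has a cycle. If its edges carry non-negative weights, its *maximal cycle mean* $\gamma$ is attained on a simple cycle, and every path of $n$ edges has weight at most $\gamma n+O(1)$.

If its edges carry labels, its *growth rate* is $\lim_n\frac1n\log a_n$, where $a_n$ is the number of label sequences of paths with $n$ edges. The growth rate is attained on a strongly connected component (SCC). It equals the logarithm of the spectral radius of the adjacency matrix of the subset automaton, taken on non-empty subsets [18].

The next lemma combines Lovász's bound on the ratio of integral to fractional covers [19] with linear programming duality.

**Lemma 1.** *Let a family of subsets cover a finite set $U\neq\emptyset$, and let $\tau$ be the least size of a subcover. There is a probability distribution on $U$ that gives every member of the family mass at most $(1+\ln\#U)/\tau$.*

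## 3 Measuring timed regular languages

### 3.1 Pseudo-distance on timed words

**Definition 2 ([2]).** The pseudo-distance $d(w,v)$ is the least $r\in[0,\infty]$ such that every event of either word is within time $r$ of an event of the other word with the same letter.

Since $d$ ignores the order and multiplicity of simultaneous events, we treat timed words as finite sets of events. Clearly

$$d(w\cup w',v\cup v')\le\max(d(w,v),d(w',v')).\tag{2}$$

### 3.2 Bandwidth definition and problem statement

**Definition 3 ([16]).** The *entropic* and *capacitive bandwidths* of $L$ are

$$\mathcal{BH}_\varepsilon(L)=\limsup_{T\to\infty}\frac{\mathcal H_\varepsilon(L_T)}T,\qquad \mathcal{BC}_\varepsilon(L)=\limsup_{T\to\infty}\frac{\mathcal C_\varepsilon(L_T)}T.$$

As in [6], centres of nets are arbitrary timed words.

**Main Problem.** *Given an arbitrary timed automaton, compute its bandwidth (a) at a given precision $\varepsilon$, and (b) asymptotically as $\varepsilon\to0$.*

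## 4 Bandwidth computation at a given precision

### 4.1 Informal discussion & two examples

Let $\mathcal A_1$ have one location and two loops with guard $x=1$ that reset $x$. One loop is labelled $a$ and the other is silent. Its words are the finite sets of positive integers, so $\mathcal{BH}_\varepsilon=1$ for $\varepsilon<1/2$. At precision $1$ the bandwidth is $1/3$: rounding to multiples of $3$ gives a net, and sets of multiples of $3$ are $2$-separated.

Let $\mathcal A_2$ first reset $x$ silently at some date $\theta\in(0,1)$ and then behave as $\mathcal A_1$. If $\theta$ is restricted to any finite set, the bandwidth at precision $1$ is still $1/3$. Yet $\mathcal{BH}_1(L(\mathcal A_2))=1/2$, as can be seen from Lem. 3 below. Sampling the words on finer and finer grids therefore does not converge to the right answer.

We will discretize the centres instead. We then cut time into blocks and show that covering the blocks separately is almost optimal, with an explicit error bound.

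### 4.2 Pre-processing the timed automaton

Add a clock $z$ that is never reset. Let $X$ be the resulting set of clocks and $k=\#X$. The *phase* of a clock is the fractional part of the date of its last reset. The normal form reads a run one unit of time after another. It marks where the old phase of each clock comes round again and where its new phase lies.

**Definition 4.** A *phase automaton* $\mathcal P$ is a finite graph with state set $S$. Each edge $e$ carries a set of letters $A(e)\subseteq\Sigma$ and two sets of *marks* $I(e),O(e)\subseteq X$. Some states are *boundary* states, and each boundary state $s$ has a total preorder $\preceq_s$ on $X$. Some boundary states are initial and some are final. A *round* is a non-empty path between boundary states with no boundary state inside. We require the following.

1. In a round, each clock $x$ belongs to $I(e)$ for exactly one edge occurrence $\mathrm{in}(x)$, and to $O(e)$ for exactly one occurrence $\mathrm{out}(x)$. Both $\mathrm{in}(z)$ and $\mathrm{out}(z)$ are the first edge.
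2. In a round from $s$ to $s'$, the order of the edges $\mathrm{in}(x)$ is $\preceq_s$ and the order of the edges $\mathrm{out}(x)$ is $\preceq_{s'}$.
3. At an initial state all clocks are equivalent. Every state and edge lies on a path from an initial to a final state. From every final state, some round without letters leads to a final state.

**Definition 5.** A *timed round* is a round $e_1\dots e_m$ with real *values* $0=\varphi_1\le\dots\le\varphi_m$ on its edges. Its *entry* and *exit valuations* map $x$ to the values of $\mathrm{in}(x)$ and $\mathrm{out}(x)$, respectively. Its *output* is $\{(a,\varphi_j):a\in A(e_j)\}$.

A *timed path* is a sequence of consecutive timed rounds in which each exit valuation equals the next entry valuation. It is *accepting* if it leads from an initial to a final state, and *strict* if $\varphi_1<\dots<\varphi_m<1$ in every round. Its *word* is the union of its outputs, with the $n$-th one shifted by $n$ for $n=0,1,\dots$

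A *configuration* is a pair $(s,\nu)$, where $s$ is a boundary state and $\nu:X\to\mathbb R_+$ satisfies $\nu(z)=0$ and $x\preceq_s y\Rightarrow\nu(x)\le\nu(y)$. Timed rounds lead from configurations to configurations.

**Proposition 1.** *For every TA $\mathcal A$ there is a phase automaton $\mathcal P$ such that $L(\mathcal A)$ is the set of words of its strict accepting timed paths. States of $\mathcal P$ have descriptions of polynomial size, and $\mathcal P$ can be explored in polynomial space.*

The proof is in Appendix A. We fix this $\mathcal P$ from now on.

**Lemma 2.**

(a) *Applying a non-decreasing map that fixes $0$ to all values of a timed path gives a timed path.*

(b) *Every sequence of consecutive rounds has a strict timing.*

(c) *Given a configuration $(s,\nu)$, every round leaving $s$ has a timing with entry valuation $\nu$, and every round entering $s$ has a timing with exit valuation $\nu$. These timings use only values of $\nu$.*

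(d) *The word of an accepting timed path with values in $[0,1)$ is a $d$-limit of words of $L$.*

*Proof.* Item (a) is immediate. For (b), proceed round by round. By condition 2, the prescribed values of the $I$-marked edges are strictly increasing, and the other edges fit between them and below $1$. For (c), give each edge the value prescribed for the last $I$-marked (respectively $O$-marked) edge up to and including it. For (d), take the convex combination of the given timing with a strict timing of the same path, the latter with a small positive weight. The result is strict. ∎

By (c) and condition 3, every timed path extends to an accepting one without using new values. Accepting paths can be prolonged at will by rounds without letters.

### 4.3 The block graph

**Theorem 1.** *There is an algorithm that, given a TA $\mathcal A$, a rational $\varepsilon=p/q>0$ and an integer $m\ge1$, outputs a rational within $1/m$ of $\mathcal{BH}_\varepsilon(L(\mathcal A))$. For $p,q,m$ in unary it runs in polynomial space, and the task is PSPACE-hard. The upper limit defining $\mathcal{BH}_\varepsilon$ is a limit.*

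Multiplying all constants of $\mathcal A$ and the precision by $q$ divides the bandwidth by $q$. So in Sects. 4.3–4.5 we assume that $\varepsilon=p$ is an integer.

Call a timed word *integral* if all its dates are integers. The *pattern* of $w$ is obtained by replacing each non-integer date $t$ by $\lfloor t\rfloor+1/2$. For an integral word $c$, whether $d(w,c)\le p$ depends only on the pattern of $w$. The pattern of the word of a strict timed path depends only on the underlying path.

**Construction 1.** Fix a block length $\ell\ge1$. For boundary states $s,s'$, let $U(s,s')$ be the set of patterns of paths of $\ell$ rounds from $s$ to $s'$. It has at most $2^{2\ell\#\Sigma}$ elements.

A *block centre* is a subset of $\Sigma\times\{-p,\dots,\ell+p-1\}$; here we allow negative dates. Let $\tau(s,s')$ be the least number of block centres whose $p$-balls cover $U(s,s')$. It is finite, since rounding down the dates of a pattern gives a block centre that covers it.

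The *block graph* has the boundary states as vertices. It has an edge from $s$ to $s'$, of weight $\log\tau(s,s')$, whenever $U(s,s')\ne\emptyset$. Let $\beta_\ell$ be its maximal cycle mean divided by $\ell$.

**Proposition 2.** *For every $\ell\ge1$,*

$$\beta_\ell-\frac{4p\#\Sigma+\log(1+2\ell\#\Sigma)}\ell\le\liminf_{T\to\infty}\frac{\mathcal H_p(L_T)}T\le\mathcal{BH}_p(L)\le\beta_\ell+\frac{\log\#S}\ell .$$

The numbers $\beta_\ell$ are computable and the error terms tend to $0$. Hence Prop. 2 implies Thm. 1, except for the complexity claims, which are proved in Appendix B. We now prove the two bounds.

### 4.4 Lower bound: rounding the net

**Lemma 3.** *For integer $T$, the set $L_T$ has a $p$-net of least size whose centres are integral.*

*Proof.* Take a least net, which is finite. Choose $\theta\in(0,1)$ smaller than every non-zero fractional part of a date in it. For a centre $c$, let $\lceil c\rceil$ be obtained by rounding all its dates up. We show that the words $\lceil c\rceil$ form a net.

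Let $w\in L_T$. Choose an increasing bijection of $[0,1)$ that maps the fractional parts of all dates of $w$ into $[0,\theta)$. Apply it to these fractional parts to obtain $w'$. By Prop. 1, $w'\in L_T$, and $w'$ has the same pattern as $w$. Let $c$ be a centre with $d(w',c)\le p$.

Suppose a date $t$ of $w'$ and a non-integer date $u$ of $c$ satisfy $|t-u|\le p$. The fractional part of $t$ is smaller than that of $u$, so $t\ge u-p$ implies $t\ge\lceil u\rceil-p$. Also $t\le u+p\le\lceil u\rceil+p$. Thus rounding preserves every match, and $d(w',\lceil c\rceil)\le p$. As $\lceil c\rceil$ is integral, $d(w,\lceil c\rceil)\le p$ too. ∎

*Proof of the lower bound in Prop. 2.* Let $s_0,\dots,s_n=s_0$ go several times round an optimal cycle of the block graph. Put $U_i=U(s_i,s_{i+1})$ and $\tau_i=\tau(s_i,s_{i+1})$, so that $\sum_i\log\tau_i=n\ell\beta_\ell$. Fix a path from an initial state to $s_0$, and another from $s_0$ to a final state.

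By Lem. 1, each $U_i$ has a distribution that gives the ball of every block centre mass at most $(1+2\ell\#\Sigma)/\tau_i$. Draw the patterns $u_i\in U_i$ independently from these distributions. Concatenate paths realizing them between the two fixed paths. By Lem. 2(b), this yields a random word $w\in L_T$, with $T=n\ell+O(1)$, whose $i$-th block has pattern $u_i$.

Fix an integral centre $c$ and suppose that $d(w,c)\le p$. Let the $i$-th block occupy $[b,b+\ell)$. Let $c_i$ consist of the events of $c$ that are within $p$ of an event of this block with the same letter. After a shift by $-b$, the set $c_i$ is a block centre whose ball contains $u_i$.

The set $c_i$ has no event outside $[b-p,b+\ell+p)$. It contains all events of $c$ in $[b+p,b+\ell-p)$, because their matches in $w$ must lie in the block. Only $4p$ integer dates remain undecided. So $c_i$ belongs to a family of at most $2^{4p\#\Sigma}$ sets, and this family depends on $c$ and $i$ but not on $w$. By independence,

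$$\Pr[d(w,c)\le p]\le\prod_{i<n}\frac{2^{4p\#\Sigma}(1+2\ell\#\Sigma)}{\tau_i}.$$

An integral net has at least the reciprocal of this number of centres, and by Lem. 3 so has every net. The admissible values of $T$ have bounded gaps and $\mathcal H_p(L_T)$ is non-decreasing in $T$, so the bound follows. ∎

### 4.5 Upper bound: coding block by block

*Proof of the upper bound in Prop. 2.* Let $w\in L_T$ and $n=\lfloor T/\ell\rfloor+1$. Take a strict accepting timed path for $w$ with at least $n\ell$ rounds. All events of $w$ lie in its first $n\ell$ rounds. Let $s_0,\dots,s_n$ be its states at dates $0,\ell,\dots,n\ell$.

The pattern of the $i$-th block belongs to $U(s_i,s_{i+1})$, so it is covered by one of $\tau(s_i,s_{i+1})$ fixed block centres. By (2), the union of the shifted centres is within $p$ of $w$. Moving its negative dates to $0$ does not increase the distance. The resulting net has at most $(\#S)^{n+1}2^{n\ell\beta_\ell+O(1)}$ elements. ∎

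**Corollary 1.** *For every rational $\delta>0$ one can construct a code that treats time blocks of a fixed length independently of each other. It encodes every word of $L_T$ by at most $(\mathcal{BH}_\varepsilon(L)+\delta)T+O(1)$ bits, and the decoded word is within $\varepsilon$ of the original.*

*Proof.* Encode a block by a pair $(s,s')$ such that $U(s,s')$ contains its pattern, followed by the index of a centre covering it. Choose the pair with the least $\tau(s,s')$. This is at least as good as the pair on an accepting path, which the encoder need not know. The rate is at most $\beta_\ell+(2\log\#S+3)/\ell$. Take $\ell$ large and apply Prop. 2. ∎

No code has a rate below $\mathcal{BH}_\varepsilon(L)$, since the decoded words form a net.

### 4.6 Exact comparison is undecidable

**Theorem 2.** *It is undecidable whether $\mathcal{BH}_{1/2}(L(\mathcal A))\le3/4$, even for deterministic one-clock automata without silent transitions.*

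**Construction 2.** Let $H$ be a finite undirected graph with vertex set $V$. For $v\in V$, the timed word $w_v$ has one event for each letter $u\in V$. Its date is $0$ if $u=v$, is $1$ if $u$ is adjacent to $v$, and is $2$ otherwise. The *image* of a word $v_0\dots v_{n-1}$ is the union of the $w_{v_i}$ shifted by $4i$.

With simultaneous events listed in a fixed order, the image of a regular language is accepted by a deterministic one-clock TA. Call two words of equal length *confusable* if at each position their letters are equal or adjacent.

**Lemma 4.** *Words of equal length that are not confusable have images at distance at least $2$. The images of pairwise confusable words lie in one ball of radius $1/2$.*

*Proof.* Suppose $v_i$ and $v_i'$ are distinct and not adjacent. The first image contains $(v_i,4i)$, and the second has no event $v_i$ strictly between dates $4i-2$ and $4i+2$. For the second claim, fix a position $i$ and a letter. The corresponding dates in the images cannot include both $4i$ and $4i+2$. Hence they are all within $1/2$ of $4i+1/2$, or all within $1/2$ of $4i+3/2$. ∎

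*Proof of Thm. 2.* Take a probabilistic automaton over $\{a,b\}$ with one initial state and transition probabilities in $\{0,\frac12,1\}$. It is undecidable whether it accepts some word $y$ with probability $\Pr(y)>1/2$. This is due to Condon and Lipton; see [23, Thm. 1]. (The same problem underlies the undecidability result of [10] for joint spectral radii.) View the automaton as a deterministic one that reads a letter and a coin at each step.

The vertices of $H$ are triples (control letter, mode, data), where the mode is $F$ or $G$. For control letters $a$ and $b$, the data is a coin. For a third control letter $\diamond$, the data has $4$ possible values in mode $F$ and $8$ in mode $G$. Two vertices are adjacent when they have the same control letter and different modes.

For $y\in\{a,b\}^*$, let $F(y)$ be the set of words with control $y\diamond$ and all modes $F$. Let $G(y)$ be the set of words with control $y\diamond$, all modes $G$, and coins that lead to acceptance of $y$. Then

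$$\#F(y)=4\cdot2^{|y|},\qquad\#G(y)=8\cdot2^{|y|}\Pr(y).$$

Let $m(y)$ be the larger of these two numbers. Let $L$ be the image of the regular language $K=\big(\bigcup_yF(y)\cup G(y)\big)^*$. Let $\kappa_n$ be the sum of $m(y_1)\cdots m(y_j)$ over all control words $y_1\diamond\dots y_j\diamond$ of length $n$.

Choosing the larger of $F(y_i)$ and $G(y_i)$ in every factor gives $\kappa_n$ pairwise non-confusable words of length $n$ in $K$. Conversely, $F(y)\cup G(y)$ splits into $m(y)$ parts, each with at most one word of either mode. Products of these parts split the words of length $n$ in $K$ into $\kappa_n$ sets of pairwise confusable words. By Lem. 4,

$$\mathcal{BH}_{1/2}(L)=\tfrac14\limsup_n\tfrac1n\log\kappa_n .$$

Now $\sum_n\kappa_n\zeta^n=\sum_jB(\zeta)^j$, where $B(\zeta)=\sum_ym(y)\zeta^{|y|+1}$. If $\Pr(y)\le1/2$ for all $y$, then $B(\zeta)=4\zeta/(1-4\zeta)$. Hence $\kappa_n=4\cdot8^{n-1}$ for $n\ge1$, and the bandwidth is $3/4$. Otherwise $B(1/8)>1$, so $B(\zeta)>1$ for some $\zeta<1/8$. The series diverges at this $\zeta$, and the bandwidth exceeds $3/4$. ∎

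*Remark.* By Lem. 4, the capacitive bandwidth $\mathcal{BC}_1$ of the image of $V^*$ is a quarter of the logarithm of the Shannon capacity of $H$ [24]. An analogue of Thm. 1 for $\mathcal{BC}_\varepsilon$ would thus compute that capacity.

## 5 Bandwidth computation for vanishing precision

### 5.1 Discretizing the automaton

**Theorem 3.** *Let $\mathcal A$ be any TA, with $k-1$ clocks. Let $B_\varepsilon$ denote either $\mathcal{BC}_\varepsilon(L(\mathcal A))$ or $\mathcal{BH}_{\varepsilon/2}(L(\mathcal A))$. Exactly one of the following holds, and both the case and the number $\alpha$ are computable.*

- ***Meager:** $B_\varepsilon=\alpha$ for all $\varepsilon<1/k$, where $\alpha\ge0$ is the logarithm of an algebraic number.*
- ***Normal:** $B_\varepsilon=\alpha\log\frac1\varepsilon+o(\log\frac1\varepsilon)$, where $\alpha>0$ is rational.*
- ***Obese:** $B_\varepsilon=\frac\alpha\varepsilon+O(\log\frac1\varepsilon)$, where $\alpha>0$ is the logarithm of an algebraic number.*

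**Theorem 4.** *Membership in each class is PSPACE-complete. In each class, approximating $\alpha$ within $1/m$, for $m$ in unary, is possible in polynomial space and is PSPACE-hard. Deciding whether $\alpha\ge c$ for a rational $c$ is PSPACE-complete for normal automata, and EXPSPACE-complete for meager automata and for obese automata.*

Thm. 4 is proved in Appendix B. For Thm. 3, we first reduce both bandwidths to a sequence of growth rates. Write $[N]=\{0,\dots,N-1\}$.

**Construction 3.** The vertices of the graph $\mathcal P_N$ are the configurations with values in $[N]$. Its edges are the timed rounds with values in $[N]$, labelled by their outputs. Let $h(N)$ be its growth rate.

There may be infinitely many parallel edges, but there are finitely many labels. Since $\mathcal P_N$ is a subgraph of $\mathcal P_{N+1}$, the function $h$ is non-decreasing.

**Lemma 5.** *If $N\ge2$ and $\frac1N\le\varepsilon<\frac1{N-1}$, then $h(N-1)\le\mathcal{BC}_\varepsilon(L)\le\mathcal{BH}_{\varepsilon/2}(L)\le h(N)$.*

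*Proof.* The middle inequality follows from (1).

For the last one, let $w\in L_T$ and take a strict accepting timed path for $w$. Apply $\varphi\mapsto\lfloor N\varphi\rfloor$ to its first $\lfloor T\rfloor+1$ rounds. This gives a path of $\mathcal P_N$. Reading each value $j$ in its labels as $(j+\frac12)/N$ gives a word within $1/(2N)$ of $w$.

For the first one, consider the label sequences of length $n$ in $\mathcal P_{N-1}$. A constant fraction of them are realized by paths with the same two endpoints. Extend these paths to accepting ones by a common prefix and suffix, and divide all values by $N-1$. The resulting words are distinct and lie on a grid of step $1/(N-1)>\varepsilon$. By Lem. 2(d), they can be approximated by an $\varepsilon$-separated subset of $L_{n+O(1)}$. ∎

### 5.2 Linear growth: time spent in spots

We adapt the spots and the squeezing of [5]. The graph $\mathcal P_2$ plays the role of the corner-point abstraction [11].

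A *spot* is an SCC, possibly trivial, of the subgraph of $\mathcal P$ induced by the non-boundary states. Edges inside a spot have no marks, since otherwise some round would repeat a mark. Call the other edges *crossing*. A round visits each spot at most once, so it has at most $\#S$ crossing edges.

For a spot $D$, cut a path inside $D$ into $m$ possibly empty pieces, and record the set of letters on each piece. Let $W_D(m)\subseteq(2^\Sigma)^m$ be the set of all sequences obtained in this way. These are the label sequences of a finite graph on $D$. Let $\eta(D)\le\#\Sigma$ be its growth rate. Then

$$2^{\eta(D)m}\le\#W_D(m)\le2^{\eta(D)(m+1)}.\tag{3}$$

The first inequality holds by submultiplicativity. The second holds because any two sequences can be joined by one connecting piece. If some edge inside $D$ has a letter, then $\eta(D)\ge1$, because each piece can be either empty or a fixed cycle through that edge.

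The *stay* of a timed round in a spot that it visits is the value of the edge leaving the spot minus the value of the edge entering it. The *gain* of the round is the sum, over the visited spots $D$, of $\eta(D)$ times the stay in $D$. Let $\alpha_1$ be the maximal cycle mean of the gain in $\mathcal P_2$. As a rational combination of the numbers $\eta(D)$, it is the logarithm of a computable algebraic number.

**Proposition 3.** *For $N\ge2$, we have $\alpha_1(N-2)\le h(N)\le\alpha_1N+O(\log N)$.*

*Proof.* For the lower bound, iterate an optimal cycle of $\mathcal P_2$ and replace the value $1$ by $N-1$. In a round with positive gain $\eta(D)$, the values jump from $0$ to $N-1$ at a state of $D$. Insert there a cycle of $D$ made of $N$ pieces with values $0,\dots,N-1$. This does not affect the marks. The first and last pieces serve as connections, so the others can spell any element of $W_D(N-2)$. Now apply (3).

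For the upper bound, let $f_j$, for $1\le j<N$, map the values below $j$ to $0$ and the others to $1$. The gain of a path of $\mathcal P_N$ is the sum of the gains of its $N-1$ images under these maps. The images are paths of $\mathcal P_2$. So a path of $n$ rounds has gain at most $(N-1)(\alpha_1n+O(1))$.

To describe its labels, first give the crossing edges and their values. This takes $O(\log N)$ bits per round and determines all stays. Then, for each stay of length $t$ in a spot $D$, give an element of $W_D(t+1)$. By (3) there are at most $2^{\eta(D)(t+2)}$ choices. In total, the logarithm of the number of choices in this second step is at most the gain plus $2n\#S\#\Sigma$. ∎

**Lemma 6.** *If $\alpha_1=0$, every round on a cycle of $\mathcal P_N$ outputs at most $\#S$ distinct values.*

*Proof.* Suppose the round has a positive stay in a spot that contains an edge with a letter. Then some $f_j$ maps the cycle to a cycle of $\mathcal P_2$ with positive gain, a contradiction. So every output value is the value of a crossing edge. ∎

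### 5.3 Logarithmic growth: visible episodes

In this subsection $\alpha_1=0$. With silent transitions, a freely chosen date may be revealed much later, several times, or never. It should count once if it is revealed and not at all otherwise.

**Definition 6.** A configuration $(s,\nu)$ *holds* the values in $\nu(X)$. Given a timed path $\sigma$ and a value $v$, cut $\sigma$ at every intermediate configuration that does not hold $v$. The pieces are the *episodes* of $v$. An episode of $v$ is *visible* if one of its rounds outputs an event with value $v$. Let $\mathrm{vis}(\sigma)$ be the total number of visible episodes of all values.

Extending a path never decreases $\mathrm{vis}$. Since a configuration holds at most $k$ values,

$$\mathrm{vis}(\sigma)+\mathrm{vis}(\sigma')-k\le\mathrm{vis}(\sigma\sigma')\le\mathrm{vis}(\sigma)+\mathrm{vis}(\sigma').\tag{4}$$

Let $r(N)=\lim_n\frac1n\max\mathrm{vis}(\sigma)$, where the maximum is over paths of $n$ rounds in $\mathcal P_N$. The limit exists by subadditivity. Put $\alpha_2=\sup_Nr(N)$.

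**Proposition 4.** *There is a constant $C$ such that $r(N)\log M\le h(NM)$ and $h(N)\le r(N)\log N+C$ for all $N,M\ge1$.*

*Proof.* Take a path $\sigma$ of $\mathcal P_N$. For each episode of each value $v\ne0$, choose $j\in[M]$ and replace $v$ by $Mv+j$ in the rounds of that episode. Within a round, this replacement is increasing and fixes $0$. Two consecutive rounds treat the values held between them in the same way. So we obtain a path of $\mathcal P_{NM}$. Different choices on visible episodes give different labels, and $0$ has a single episode. This yields at least $M^{\mathrm{vis}(\sigma)-1}$ label sequences and proves the first inequality.

For the second, consider paths inside one SCC. The *shape* of a round records the relative order of its entry values, exit values and output values, together with the letters at each output value. By Lem. 6, the number of shapes is at most some $2^C$ independent of $N$. The sequence of shapes determines which outputs belong to the same episode. So the labels are determined by the shapes and by one value in $[N]$ for each visible episode. ∎

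It remains to compute $\alpha_2$. Call a value *persistent* in an SCC of $\mathcal P_N$ if all its configurations hold that value. The value $0$ is persistent, and at most $k$ values are. The next lemma plays the role of the resetting cycles of [6].

**Lemma 7.** *Every SCC $K$ of $\mathcal P_N$ that has an edge contains a configuration holding only persistent values.*

*Proof.* Let $\sigma$ be a closed path through all vertices of $K$. Let $v_1<\dots<v_m$ be the non-persistent elements of $[N]$. Let $g_i$ send each of $v_1,\dots,v_i$ to the largest persistent value below it, and fix all other values. Each $g_i$ is non-decreasing and fixes $0$, so $g_i(\sigma)$ is a closed path of $\mathcal P_N$.

The maps $g_{i-1}$ and $g_i$ differ only at $v_i$, and some vertex of $\sigma$ does not hold $v_i$. Hence $g_{i-1}(\sigma)$ and $g_i(\sigma)$ share a vertex. By induction, all these paths lie in $K$. Any vertex of $g_m(\sigma)$ is as required. ∎

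**Construction 4.** Given a configuration $(s,\nu)$ and a set of values $Y$ with $0\in Y\subseteq\nu(X)$, their *type* consists of $s$, the order of the values $\nu(x)$, and the set of clocks $\nu^{-1}(Y)$. The type is *rigid* if $\nu^{-1}(Y)=X$.

The graph $G$ has the types as vertices. Each timed round, together with a set $Y\ni0$ held at both its ends, gives an edge between the two corresponding types. Let $G^\circ$ consist of the SCCs of $G$ that contain a rigid type.

The graph $\widehat G$ enriches the vertices of $G^\circ$ with a set of *flagged* clocks. A value is flagged on entry to a round if a flagged clock has that value. The *reward* of the round is the number of its output values that are not flagged on entry. On exit, a clock is flagged if its value was flagged on entry or has been output in the round.

Every path of $G$ is realized by a timed path with one common set $Y$. Indeed, an increasing bijection of $\mathbb R_+$ transports each round so that its entry valuation matches the preceding exit valuation, and matching types make the sets $Y$ agree. Starting without flags, the total reward equals the value of $\mathrm{vis}$ on the realization. Starting with some flags can only lower it.

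A closed path at a rigid type is realized by a *closed* timed path, since a rigid type and $Y$ determine the valuation. Replacing values by their ranks turns it into a closed path of some $\mathcal P_N$. In particular, by Lem. 6, all rewards in $\widehat G$ are at most $\#S$.

**Proposition 5.** *The number $\alpha_2$ equals the maximal cycle mean $\gamma$ of the reward in $\widehat G$. Hence it is a computable rational.*

*Proof.* Let $K$ be an SCC of $\mathcal P_N$ with an edge, and let $Y$ be its set of persistent values. The image of $K$ in $G$ is strongly connected, and it contains a rigid type by Lem. 7. So it lies in $G^\circ$, and a path of $n$ rounds in $K$ has $\mathrm{vis}\le\gamma n+O(1)$. A path of $\mathcal P_N$ changes SCC a number of times bounded independently of its length. By (4), $r(N)\le\gamma$.

Conversely, go round an optimal cycle of $\widehat G$ for $n$ steps, where $n$ is a multiple of its length. Extend the underlying path of $G^\circ$ to a closed path at a rigid type, using at most $2\#G$ further edges. Realize it as a closed path $\sigma$ of some $\mathcal P_N$. Then $\mathrm{vis}(\sigma)\ge\gamma n$. Iterating $\sigma$ and using (4) gives

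$$\alpha_2\ge r(N)\ge\frac{\gamma n-k}{n+2\#G}.$$

Let $n$ tend to infinity. ∎

### 5.4 Bounded growth: finitely many phases

**Proposition 6.** *If $\alpha_1=\alpha_2=0$, then $h(N)=h(k)$ for all $N\ge k$.*

*Proof.* Let $K$ be an SCC of $\mathcal P_N$ with growth rate $h(N)$. Suppose an edge of $K$ outputs a non-persistent value $v$. Take a closed path through this edge and through a vertex that does not hold $v$. Each turn round this path creates a new visible episode, so $r(N)>0$, a contradiction.

Thus $K$ outputs only persistent values. Let $f(v)$ be the number of persistent values in $\{1,\dots,v\}$. The map $f:[N]\to[k]$ is non-decreasing, fixes $0$, and is injective on persistent values. It therefore injects the label sequences of $K$ into those of $\mathcal P_k$. Hence $h(N)\le h(k)$, and equality follows by monotonicity. ∎

*Proof of Thm. 3.* In each case we apply Lem. 5 with $N=\lceil1/\varepsilon\rceil$.

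If $\alpha_1>0$, Prop. 3 gives the obese case with $\alpha=\alpha_1$.

Suppose $\alpha_1=0<\alpha_2$. By Prop. 4, for every fixed $N_0$ and all $N\ge N_0$,

$$r(N_0)\log\lfloor N/N_0\rfloor\le h(N)\le\alpha_2\log N+C.$$

So $h(N)/\log N\to\alpha_2$. This is the normal case, and Prop. 5 computes $\alpha=\alpha_2$.

If $\alpha_1=\alpha_2=0$, Prop. 6 gives the meager case with $\alpha=h(k)$, since $\varepsilon<1/k$ implies $N-1\ge k$. ∎

## 6 Conclusions

### 6.1 Summary

The results hold for all timed automata, including nondeterministic ones with silent transitions. In the table, approximation is within $1/m$, and both $m$ and $\varepsilon=p/q$ are given in unary.

| Quantity | Approximation | Comparison with a rational |
|---|---|---|
| $\mathcal{BH}_\varepsilon$ at a given $\varepsilon$ | PSPACE-complete | undecidable |
| $\alpha$, meager | PSPACE-complete | EXPSPACE-complete |
| $\alpha$, normal | PSPACE-complete | PSPACE-complete |
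| $\alpha$, obese | PSPACE-complete | EXPSPACE-complete |

### 6.2 Perspectives

The main remaining question is whether $\mathcal{BC}_\varepsilon$ is computable at a fixed precision. Lem. 5 places it between two computable numbers, and the remark in Sect. 4.6 shows that a positive answer would be a major result about graphs. We also leave open:

- the complexity of exact comparison for deterministic automata, and for obese automata without diagonal guards;
- the complexity of approximation when the accuracy is given in binary.

## A Pre-processing

*Proof of Prop. 1.* Consider a run of $\mathcal A$, followed by idling up to a later integer date. Let $\nu_n(x)$ be the fractional part of the date of the last reset of $x$ strictly before date $n$, or $0$ if there is none.

The *instants* of $[n,n+1)$ are the dates of transitions and the dates $n+\nu_n(x)$. Because of the clock $z$, the first instant is $n$. Label an instant $t$ by the set $A$ of letters emitted at $t$ and by

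$$I=\{x:t=n+\nu_n(x)\},\qquad O=\{x:t=n+\nu_{n+1}(x)\}.$$

Thus the $O$-mark of $x$ is at its last reset in $[n,n+1)$. If there is no such reset, it is at the same instant as the $I$-mark.

Edges of $\mathcal P$ represent instants. A state stores:

- the location, and whether the date is still $0$;
- the integer part of each clock, capped just above the largest absolute value of a constant;
- the truth value of each diagonal constraint of $\mathcal A$;
- the set $R$ of clocks already reset in the current round;
- the preorder at the start of the round, the $I$-marks already placed, and the $O$-marks already placed, with their order.

On arrival at an instant, a clock $x$ has an integer value exactly when $x\in I\setminus R$. Except at date $0$, these are exactly the moments when its integer part increases. So the stored data and $I$ determine all constraints $x\sim b$, and they can be updated after each reset. A diagonal constraint changes only at a reset. Its new truth value is then that of a non-diagonal or constant constraint.

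An edge of $\mathcal P$ makes three choices.

1. It chooses $I$, which is either empty or the next class of the stored preorder. On the first edge of a round it must be the class of $z$.
2. It chooses a finite, possibly empty, sequence of transitions of $\mathcal A$ that can be fired at this instant. Their labels form $A$.
3. It chooses $O$ among the clocks with no $O$-mark yet. A clock may be chosen if it is reset at this instant, or if it is in $I$ and has not been reset in this round. The clock $z$ must be chosen on the first edge. A chosen clock may not be reset at a later instant of the round.

Once all marks are placed, the edge may close the round. It then enters a boundary state whose preorder is the order of the $O$-marks. Initial states describe initial locations at date $0$. Final states are the boundary states with a final location. Finally, delete everything that is not on a path from an initial to a final state.

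The conditions of Def. 4 hold by construction; a final state can always idle for one round with $O=I$. Every accepting run of $\mathcal A$ gives a strict accepting timed path with the same word.

Conversely, take a strict accepting timed path and fire the chosen transitions at the dates it specifies. By induction on $n$, the entry valuation of round $n$ is $\nu_n$. So the stored data are correct and all guards hold, which gives an accepting run with the same word.

States have polynomial size. The existence of an edge and the final trimming are reachability questions in graphs of exponential size, hence decidable in polynomial space. ∎

## B Complexity

### B.1 Polynomial space

Consider a graph with vertices and rational weights of polynomial bit size, a common denominator, and edges decidable in polynomial space. Its maximal cycle mean is computable in polynomial space. Indeed, one can compare it with a rational by guessing a simple cycle and keeping only its length and total weight, and then use Savitch's theorem.

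*Thm. 1.* After scaling by $q$, we need accuracy $1/(qm)$. Since $\log\#S$ is polynomial, Prop. 2 allows a polynomial $\ell$. Membership of a pattern in $U(s,s')$ is decided by guessing a path. Thus $\tau(s,s')$ is the optimum of a set cover instance of exponential size, whose bits are computable in polynomial space.

Set cover can be approximated within a logarithmic factor in NC [8], and hence in polylogarithmic space. So $\log\tau(s,s')$ can be found in polynomial space up to an additive error $O(\log(2\ell\#\Sigma))$. This changes $\beta_\ell$ by only $O(\log(2\ell\#\Sigma))/\ell$, which is small enough for a polynomial $\ell$.

*Classification and the normal case.* Edges of $\mathcal P_2$, $G$ and $\widehat G$ are tested by guessing a round edge by edge. For each edge we only need to guess whether its value equals or exceeds the previous one. Rewards are counted in binary up to $\#S$.

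We have $\alpha_1>0$ exactly when some cycle of $\mathcal P_2$ has a positive stay in a spot containing an edge with a letter. This is decidable in polynomial space. If $\alpha_1=0$, then $\alpha_2$ is computable in polynomial space by Prop. 5.

*Approximating $\alpha$.* In the meager case, $\alpha=\mathcal{BH}_{1/(2k+2)}(L)$ and Thm. 1 applies. In the obese case, (3) shows that $\frac1j\log\#W_D(j)$ is within $\#\Sigma/j$ of $\eta(D)$. For polynomial $j$, the number $\#W_D(j)$ is computable in polynomial space. Use these approximations, suitably rounded, as gains in $\mathcal P_2$.

### B.2 Exponential space

We decide whether $\alpha\ge a/b$, for integers $a\ge0$ and $b\ge1$. Write $\rho$ for the spectral radius.

In the meager case, the question is whether $\rho(M^b)\ge2^a$, where $M$ is the matrix of the subset automaton of $\mathcal P_k$.

In the obese case, let $M_D$ be the matrix of the subset automaton for $W_D$. The question is whether some simple cycle of $\mathcal P_2$, of length $n$ and with positive stays in $D_1,\dots,D_j$, satisfies

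$$\rho\big((M_{D_1}\otimes\dots\otimes M_{D_j})^b\big)\ge2^{an}.$$

Such cycles can be enumerated in exponential space.

All these matrices have at most doubly exponential size. A non-negative matrix $M'$ has $\rho(M')<\lambda$ exactly when all leading principal minors of $\lambda\,\mathrm{Id}-M'$ are positive [9, Ch. 6]. Iterated products and determinants of integer matrices are in NC [13]. Hence the tests take exponential space.

### B.3 PSPACE-hardness

Reachability in TA is PSPACE-hard [1]. Take an instance and make all its edges silent. Given two fixed automata $\mathcal A'$ and $\mathcal A''$, build an automaton with two options. It either runs $\mathcal A'$, or runs the instance to its target, waits for an integer date and then runs $\mathcal A''$. Integer dates are tracked by a silently reset clock.

If the target is unreachable, the bandwidth is that of $\mathcal A'$. Otherwise it is the larger of the two bandwidths, since at most $T+1$ translates of $L(\mathcal A'')$ matter up to date $T$. Each class has automata with $\alpha=1$ and $\alpha=2$:

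- meager: emit one of two, or one of four, letters at each integer date;
- normal: emit one letter, or two distinct letters, at free dates in each unit interval;
- obese: accept all timed words over one letter, or over two.

Suitable pairs give all the PSPACE lower bounds of Thm. 4. The meager pair with $\varepsilon=1/3$ gives that of Thm. 1.

### B.4 EXPSPACE-hardness

We use the standard encoding of invalid computations [21]. Fix a deterministic machine working in space $2^n$ whose acceptance problem is EXPSPACE-hard. Write its computation on a given input as a sequence of configurations of equal length, over an alphabet $\Gamma$.

Let $\mathrm{Bad}\subseteq\Gamma^*$ be the set of words that have an error in the first configuration, or an error between consecutive configurations, or no accepting state. Then $\mathrm{Bad}=\Gamma^*$ exactly when the input is rejected. The set $\mathrm{Bad}$ is recognized by a nondeterministic automaton of polynomial size with one counter of $O(n)$ bits. This counter counts letters, can be reset, and is compared with constants.

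Pad $\Gamma$ so that $\Gamma\cup\{\diamond\}$ has $2^j$ letters, and let $K=(\mathrm{Bad}\,\diamond)^*$. If the input is rejected, $K$ contains every word ending in $\diamond$. Otherwise, some word $\diamond u\diamond$ is not a factor of any word of $K$.

*Meager case.* Emit the words of $K$ at the rate of one letter per time unit, using a clock as the counter. Then $\alpha=j$ if the input is rejected. Otherwise the forbidden factor gives $\alpha<j$.

*Obese case.* Let $\Sigma=\Gamma\cup\{\diamond,\sharp\}$. Let $K'$ consist of the words that fall in $K$ after merging adjacent equal letters and then erasing $\sharp$. A TA of polynomial size accepts the timed words with strictly increasing dates whose sequence of letters is in $K'$.

This TA stores bit $i$ of the counter as the truth value of $x_i-y_i>0$. It writes $0$ by resetting $x_i$, and writes $1$ by resetting $y_i$ when $x_i>0$. The updates are made by silent edges between consecutive letters. The automaton is obese, because $\sharp^*\subseteq K'$.

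A label sequence of $\mathcal P_N$ can be read as a sequence of subsets of $\Sigma$, with $N$ subsets per round. If the input is rejected, every such sequence occurs, so $\alpha=\#\Sigma$. Otherwise the factor

$$\{\diamond\}\{\sharp\}\{u_1\}\{\sharp\}\cdots\{u_{|u|}\}\{\sharp\}\{\diamond\}$$

never occurs. Then $h(N)\le(\#\Sigma-\delta)N$ for some $\delta>0$ independent of $N$, and $\alpha<\#\Sigma$. This completes the proof of Thm. 4. ∎
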